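\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{mt}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Uniform stationary phase for arbitrary phases]{Uniform stationary phase for arbitrary smooth phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a stationary phase formula, uniform in auxiliary parameters, for an arbitrary smooth phase in any number of variables. Nothing is assumed about the Hessian, and the amplitudes have the size of the integral itself, up to an arbitrarily small power. For a nondegenerate stationary point we also remove the error term and the restriction on the range from the theorem of K{\i}ral, Petrow and Young, with the optimal normalization.
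\end{abstract}

\maketitle

\section{Introduction}
The summation formulas of analytic number theory produce integrals
\begin{equation}\label{eq:I}
I(x)=\int_{\R^n} w(t,x)e^{i\phi(t,x)}\,dt
\end{equation}
which must afterwards be summed or integrated over the parameters $x\in\R^m$. For this an upper bound is not enough. One has to separate the oscillation in $x$ from a factor whose derivatives are under control.

K{\i}ral, Petrow and Young \cite{KPY}, building on Blomer, Khan and Young \cite{BKY}, did so for $n=1$. With all variables scaled to have size $1$, their theorem reads as follows. Suppose that every derivative of $\phi$ is $O(Y)$ and that $w$ is $X$-inert, meaning $\partial^\alpha w\ll X^{|\alpha|}$. If $\partial_t^2\phi\gg Y$, if $Y/X^2\ge R\ge1$, and if $t_0(x)$ is the stationary point, then
\begin{equation}\label{eq:KPY}
I(x)=Y^{-1/2}e^{i\phi(t_0(x),x)}W(x)+O_A(R^{-A})
\end{equation}
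with $W$ again $X$-inert. The condition on $\partial_t^2\phi$ fails whenever stationary points collide, as they do in the transition range of a Bessel function. In several variables the stationary points need not even be isolated.

In this paper we drop all three restrictions: on the dimension, on the second derivative, and on $Y/X^2$. We show that the parameter space splits into $O(Y^\vep)$ cells, on each of which, in suitable coordinates, $I$ is locally a sum of $O(Y^\vep)$ terms like the main term of \eqref{eq:KPY}. The factor $Y^{-1/2}$ is replaced by the local supremum of $|I|$. Thus any upper bound for $I$, however it was proved, becomes a bound for the amplitudes and all their derivatives, at a cost of $Y^\vep$. For linear combinations of fixed analytic functions, the usual phases in number theory, the numbers of cells and terms are bounded.

We now compare this with earlier work. In the nondegenerate case, Qi \cite[Appendix B]{Qi}, extending \cite[Theorem 1.1.1]{Sogge}, has a one-variable variant of \eqref{eq:KPY} with no error term. It keeps the factor $Y^{-1/2}$, which is incorrect once $X^2/Y$ is large. Uniform upper bounds in several variables, for an invertible Hessian, are given in \cite{ABZ}, \cite{OL}. The classical uniform expansions at degenerate points \cite{CFU}, \cite{Du}, \cite[Theorem 7.7.18]{Ho} rely on a normal form, and concern a fixed phase near a singularity of finite codimension.

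Two results that need no nondegeneracy are closer to ours. Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} bound an integral with semialgebraic phase by the largest measure of a set $\{c\le\phi\le c+1\}$; this is an upper bound only. Cluckers, Comte, Miller, Rolin and Servi \cite{CCMRS} express an integral with subanalytic phase and weight as a finite sum of exponentials multiplied by certain one-variable oscillatory integrals. Their theorem does not cover general smooth phases or inert weights, and it is not a statement about derivative bounds. Our argument shares with both papers the use of the value of the phase as a variable of integration, and with \cite{CCMRS} the use of the preparation theorem of Parusi\'nski \cite{Pa} and Lion and Rolin \cite{LR}. The passage from smooth functions to Taylor polynomials on small boxes is Yomdin's \cite{Yo}.

Section \ref{sec:inert} introduces the classes of functions and the coordinates that we use. Section \ref{sec:sp} contains the Main Theorem, and a separate sharp theorem for a nondegenerate stationary point. The examples in Section \ref{sec:ex} show that neither the change of coordinates nor the $Y^\vep$ terms can be avoided. The Main Theorem is proved in Section \ref{sec:proof}.

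\section{Inert functions and cells}\label{sec:inert}
\subsection{Basic definitions}
All functions below vary in families, and the numbers $X,Y\ge1$ may vary with them.

\begin{definition}
A family of smooth functions or maps $f$ is \emph{$X$-inert} if $\partial^\alpha f\ll_\alpha X^{|\alpha|}$ for every multi-index $\alpha$, including $\alpha=0$.
\end{definition}
This is the notion of \cite{KPY} after a dyadic box has been dilated to $[1,2]^d$, except that we impose no support condition.

Fix compact boxes $U\subset\R^n$ and $V\subset\R^m$, where $m=0$ is allowed. Our only standing hypothesis on \eqref{eq:I} is:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\phi \text{ is real, and } \phi/Y \text{ is $1$-inert on } U\times V;\\
w \text{ is $X$-inert on } \R^n\times V \text{ and is supported in } U\times V.
\end{gathered}
\end{equation}
We write $U_x=\{t:(t,x)\in\supp w\}$. We read the hypotheses of \eqref{eq:KPY} in the same way, as holding on a box that contains $t_0$ and the support of $w$.

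{\bf Convention}. Implied constants may depend on $U$, $V$, the constants in \eqref{eq:hyp}, the order of the derivative being estimated, and fixed exponents such as $\vep,\eta,r,A,N$. They do not depend on $X$, $Y$, or the member of the family.

\subsection{Tame functions}
We also need bounds relative to the size of the function.

\begin{definition}
A family of smooth functions $f:\R^l\to\R$ is \emph{tame} if $\partial^\alpha f\ll|f|$ pointwise for all $\alpha$. It is \emph{steady} if $\partial^\alpha f\ll|\nabla f|$ pointwise for all $\alpha\ne0$.
\end{definition}
By Gronwall's inequality, a tame function satisfies
\begin{equation}\label{eq:harnack}
|f(\sigma')|\asymp|f(\sigma)|\qquad\text{for }|\sigma-\sigma'|\ll1.
\end{equation}
In particular it is everywhere positive, everywhere negative, or identically zero. If $f$ is steady then $|\nabla f|^2$ is tame. Products of tame functions are tame, as are sums of tame functions that do not have opposite signs, and fixed real powers of $|f|$ for tame $f\neq0$. A bounded tame function is $1$-inert. Hence $\Upsilon(f_1,\dots,f_N)$ is tame if the $f_k$ are tame and $(f_1,\dots,f_N)$ stays in a fixed compact set near which the fixed function $\Upsilon$ is smooth and nonvanishing.

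\subsection{Cells}
A \emph{cylindrical decomposition} of a compact box $\Pi\subset\R^d$ is a finite partition into \emph{cells}, each parametrized bijectively by a \emph{chart} defined on some $\R^l$. The definition is recursive, and is trivial for $d=0$. If $\Pi=\Pi'\times[c_-,c_+]$, we take a cylindrical decomposition of $\Pi'$. Over each of its cells we choose functions $c_-=c_1<\dots<c_J=c_+$, smooth in the chart, called \emph{walls}. The cells of $\Pi$ are the graphs of the walls and the open bands between consecutive walls $a<b$. A graph has the same chart variables as its base. A band has one more variable $s\in\R$, given by
\begin{equation}\label{eq:band}
z_d=\frac{a+e^sb}{1+e^s},\qquad\text{so that}\qquad
\frac{\partial z_d}{\partial s}=\frac{(z_d-a)(b-z_d)}{b-a}\asymp\min(z_d-a,\,b-z_d).
\end{equation}
A unit cube in a chart therefore corresponds to a dyadic range for the distances to the walls. It plays the role of the dyadic box in \cite{KPY}.

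\section{Stationary phase}\label{sec:sp}
Fix any integer $r\ge2$, and put
\begin{equation}\label{eq:H}
H(t,x)=X+Y^{1/r}+\sum_{2\le|\beta|<r}|\partial_t^\beta\phi(t,x)|^{1/|\beta|},\qquad
\Omega(t,x)=1+\frac{|\nabla_t\phi(t,x)|}{H(t,x)}.
\end{equation}
Within distance $1/H$ of $t$ the weight does not oscillate and the phase is linear up to $O(1)$. So $\Omega\ll1$ says that $t$ is nearly stationary. Expressions like $H$ go back to Arkhipov, Chubarikov and Karatsuba \cite{ACK}.

\begin{mt}
Assume \eqref{eq:hyp} and let $\vep>0$. There is a cylindrical decomposition of $V$ into $O(Y^\vep)$ cells with $1$-inert charts, independent of $X$ and $w$, with the following property. For each chart $\kappa:\R^l\to V$ and each unit cube $B\subset\R^l$ there are $J\ll Y^\vep$ maps $t_j:B\to U$, $1$-inert and independent of $w$, such that the statements below hold for $\sigma\in B$, with
\[
x=\kappa(\sigma),\qquad \psi_j(\sigma)=\phi(t_j(\sigma),x).
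\]
\begin{enumerate}
\item We have the identity $I(x)=\sum_{j\le J}e^{i\psi_j(\sigma)}W_j(\sigma)$, where for all $\alpha$ and $A>0$
\begin{equation}\label{eq:explicit}
\partial^\alpha W_j(\sigma)\ll\frac{X^{|\alpha|}}{\Omega(t_j(\sigma),x)^{A}}
\int_{U_x}\Big(\Omega(t,x)+\frac{|\phi(t,x)-\psi_j(\sigma)|}{X}\Big)^{-A}dt.
\end{equation}
\item Let $S$ be the supremum of $|I\circ\kappa|$ on the cube $2B$ of side $2$ concentric with $B$. For every $A>0$,
\begin{equation}\label{eq:optimal}
I(x)=Y^\vep S\sum_{j\le J}e^{i\psi_j(\sigma)}W_j^*(\sigma)+O(Y^{-A}),
\end{equation}
where the $W_j^*$ are $XY^\vep$-inert, and $W_j^*=0$ unless $\Omega(t_j(\sigma),x)\ll Y^\vep$ on $B$.
\item If $\phi$ lies in a fixed finite-dimensional space of functions analytic near $U\times V$, then the number of cells and $J$ may be taken to be $O(1)$. The constants then depend on this space.
\end{enumerate}
All implied constants are uniform in $\kappa$ and $B$.
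\end{mt}

Part (1) has no error term and no loss of inertness, and its majorant can be computed from $\phi$. That majorant may miss some cancellation in $t$. Part (2) misses none: apart from the factors $Y^\vep$ and the passage from $B$ to $2B$, no normalization smaller than $S$ is possible, by the triangle inequality. We do not know whether the factors $Y^\vep$ in (2) can be removed in the situation of (3). The cells come from an existence theorem, and we have no closed formula for them.

The theorem can be iterated with no condition to check between steps. Indeed $\psi_j/Y$ is $1$-inert. On a cell of dimension $m$ the Jacobian of $\kappa$ is a product of factors \eqref{eq:band}. It is tame by Lemma \ref{lem:charts} below, and is $O(e^{-|\sigma|})$. So, after a smooth partition of unity in $\sigma$, a further oscillatory integral of $I(x)$ becomes a sum of $O(Y^{3\vep})$ integrals satisfying \eqref{eq:hyp}, plus $O(Y^{-A})$.

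A single nondegenerate stationary point requires no cells, and for it we have the following sharp result.

\begin{thm}\label{thm:nondeg}
Assume \eqref{eq:hyp}. Suppose that for each $x\in V$ there is an interior point $t_0(x)$ of $U$ with $\nabla_t\phi(t_0(x),x)=0$ and $|\nabla_t\phi(t,x)|\gg Y|t-t_0(x)|$ for $t\in U$. Then for all $X,Y\ge1$,
\begin{equation}\label{eq:nondeg}
I(x)=\delta^ne^{i\phi(t_0(x),x)}W(x),\qquad\delta=\min\Big(1,\frac1{\sqrt Y}+\frac XY\Big),
\end{equation}
where $W$ is $X$-inert. More precisely, $\partial^\alpha W\ll X^{|\alpha|}(1+\dist(t_0(x),U_x)/\delta)^{-A}$.
\end{thm}

For $n=1$ the lower bound on the gradient follows from $|\partial_t^2\phi|\gg Y$. So the case $X^2\le Y$ gives \eqref{eq:KPY} with no error term.

The factor $\delta^n$ is optimal for large $Y$ and every $X$, for every such phase with $\dist(t_0,\partial U)\gg1$. To see this, let $\omega\ge0$ be a fixed bump function of small support with $\omega(0)=1$. If $X^2\le Y$, take $w=\omega(t-t_0)$ and use the classical formula \cite[Theorem 7.7.5]{Ho}. If $X^2>Y$, take
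\[
w=\omega((t-t_0)/\delta)\,e^{i\phi(t_0,x)-i\phi(t,x)}.
\]
On its support the exponent has first derivatives $\ll Y\delta\ll X$ and higher derivatives $\ll Y<X^2$, and $1/\delta\le X$. Hence $w$ is $X$-inert, while $|I|=\delta^n\int\omega$.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
The Hessian in $t$ at $t_0$ has inverse $O(1/Y)$. So $t_0$ is smooth, and repeated differentiation of $\partial_xt_0=-(\partial_t^2\phi)^{-1}\partial_x\partial_t\phi$ shows that it is $1$-inert. If $X\ge Y$, it now suffices to differentiate under the integral sign.

Suppose $X<Y$. Put $Z=Y\delta\asymp X+\sqrt Y$, $\rho=1+|s|/\delta$, and
\[
\Phi(s,x)=\phi(t_0(x)+s,x)-\phi(t_0(x),x).
\]
Since $\Phi$ vanishes to second order at $s=0$ for every $x$, and since $Y\delta^2\ll X$ and $1/\delta\ll Z$, we have
\[
\partial_x^\alpha\partial_s^\beta\Phi\ll Y|s|^{\max(0,2-|\beta|)}\ll Y\delta^{2-|\beta|}\rho^2\ll X\rho^2Z^{|\beta|}.
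\]
Therefore $\partial_x^\alpha\big(w(t_0+s,x)e^{i\Phi}\big)=be^{i\Phi}$ with $\partial_s^\beta b\ll X^{|\alpha|}\rho^{2|\alpha|}Z^{|\beta|}$.

Let $E=Z^2+|\nabla_s\Phi|^2\asymp Z^2\rho^2$. Integration by parts shows that $\int be^{i\Phi}ds$ is unchanged when $b$ is replaced by $Z^2b/E+i\dv_s(b\nabla_s\Phi/E)$. As $\partial_s^\beta\nabla_s\Phi\ll\rho Z^{1+|\beta|}$, each replacement improves the bounds for $b$ and its derivatives by a factor $\rho^{-1}$. After enough steps we obtain
\[
\delta^n\partial^\alpha W\ll X^{|\alpha|}\int_{U_x-t_0}\rho^{-A-n-1}ds,
\]
which gives the result.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{example}[A trilinear phase]
Let $\phi=Y(x_1t_1+x_2t_2+x_3t_3-t_1t_2t_3)$. This is the phase treated in \cite[Section 4]{KPY}, which is related to the cubic moment of Conrey and Iwaniec \cite{CI}. Suppose first that $U,V\subset\R_{>0}^3$, and enlarge $U$ to contain the stationary point in its interior. The map $t\mapsto(t_2t_3,t_1t_3,t_1t_2)$ is a diffeomorphism of $\R^3_{>0}$, so Theorem \ref{thm:nondeg} applies. It gives
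\[
I(x)=\delta^3e^{2iY\sqrt{x_1x_2x_3}}\,W(x)
\]
in one step, for all $X$ and $Y$. If instead $U=V=[-1,1]^3$, then at $x=0$ every point of the three coordinate axes is stationary, and the singularity at the origin has infinite codimension. The Main Theorem still applies, with $O(1)$ cells and terms.
\end{example}

\begin{example}[The coordinates must be changed]
Let $\phi=Y(t^3/3-xt)$ on $[-2,2]\times[-1,1]$, let $w(t)$ be fixed and equal to $1$ on $[-\frac32,\frac32]$, and take $X=1$, $r=3$. Then
\[
I(x)=2\pi Y^{-1/3}\mathrm{Ai}(-Y^{2/3}x)+O(Y^{-A}).
\]
In the chart $x=e^\sigma/(1+e^\sigma)$ of the cell $(0,1)$, the stationary points $\pm\sqrt x$ are $1$-inert. For $x\ge0$ and $A\ge2$ one finds $\int\Omega^{-A}dt\asymp Y^{-1/3}(1+Y^{2/3}x)^{-1/4}$, the true envelope of $I$. For $-Y^{-2/3}<x<0$ there is no stationary point although $I\asymp Y^{-1/3}$. This is why the $t_j$ can only be required to be nearly stationary.

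Suppose that part (1) held with $\sigma=x$ and $J\le Y$. Fix $0<\nu<1/8$ and let $Y$ be large. We have $|I|\gg Y^{-3/8}$ on a subset of $[Y^{-1/2},2Y^{-1/2}]$ of measure $\gg Y^{-1/2}$. At each of its points, \eqref{eq:explicit} forces $\Omega(t_j(x),x)\le Y^\nu$ for some $j$. This implies $t_j(x)\ll Y^{-1/4}$ and $t_j(x)^2-x\ll Y^{\nu-5/8}$. Since $t_j'\ll1$, for a given $j$ these conditions confine $x$ to an interval of length $O(Y^{\nu-5/8})$. So in the original coordinate one needs $J\gg Y^{1/8-\nu}$ terms.
\end{example}

\begin{example}[The number of terms]
Let $k=k(Y)\to\infty$ with $k=Y^{o(1)}$. Take $m=0$, $r=4$, $X=k$, and $\phi(t)=Y^{1/2}\cos kt+Y^{1/4}t$ on $[1,2]$. Then $\phi/Y$ is $1$-inert, and $\phi$ has $\asymp k$ local maxima, whose values are $2\pi Y^{1/4}/k$ apart. Let $w$ be a bump function of width $1/(10k)$ at one of them, $t^*$. Then $|I|\asymp Y^{-1/4}/k$, and $\Omega\asymp1+|\phi(t)-\phi(t^*)|^{1/2}$ on the support of $w$. If $J\le Y$, then \eqref{eq:explicit} forces some $\psi_j$ to lie within $Y^{1/8}$ of $\phi(t^*)$. As the $\psi_j$ do not depend on $w$, we get $J\gg k$. Hence the bound $J\ll Y^\vep$ cannot be replaced by any fixed function of size $Y^{o(1)}$.
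\end{example}

\section{Proof of the Main Theorem}\label{sec:proof}
We state three lemmas, deduce the theorem from them, and then prove them in turn.

The word subanalytic will mean globally subanalytic, that is, definable in the real field with restricted analytic functions. A \emph{subanalytic family} on $\R^d$ is a set of functions $\{F(p,\cdot):p\in\R^e\}$, where $F:\R^{e}\times\R^d\to\R$ is subanalytic. Examples are the polynomials of bounded degree, the indicator functions of boxes, and the spaces in part (3), extended by zero. Finitely many families are contained in a single one. Differences, substitutions, derivatives and one-sided limits of members of given families again lie in a family, if we assign the value $0$ where they do not exist.

The first lemma supplies the coordinates. Its assertions about tameness are close in spirit to the parametrizations of \cite{CPW} and \cite{BN}. What we need in addition is steadiness, and an exponent of $K$ that does not depend on the family.

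\begin{lemma}\label{lem:charts}
Let $f_1,\dots,f_K$ belong to a subanalytic family $\cG$ on $\R^d$, and let $\Pi\subset\R^d$ be a compact box. Then $\Pi$ has a cylindrical decomposition into $O(K^{2^d-1})$ cells such that, in the chart of every cell,
\begin{enumerate}
\item[(a)] each $f_k$ is tame and steady;
\item[(b)] if $c,c'$ are walls for the coordinate $z_i$ over the projection of the cell to $\R^{i-1}$, then $z_i-c$ is tame, and $c-c'$ is tame and steady.
\end{enumerate}
The implied constants depend only on $\cG$ and the order of differentiation.
\end{lemma}

The second lemma decomposes the integral.

\begin{lemma}\label{lem:decomp}
Assume \eqref{eq:hyp} and let $\eta>0$. There is a cylindrical decomposition of $V$ into $O(Y^\eta)$ cells with $1$-inert charts, and for each chart $x=\kappa(\sigma)$ there are $J\ll Y^\eta$ real functions $c_j(\sigma)$, all independent of $X$ and $w$, with the following properties. The functions $c_j/Y$ are $1$-inert, and the differences $c_j-c_k$ are steady. Put
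\[
\Lambda_j(t,\sigma)=\Omega(t,x)+|\phi(t,x)-c_j(\sigma)|/X.
\]
\begin{enumerate}
\item[(a)] We have $I\circ\kappa=\sum_je^{ic_j}F_j$, where $\partial^\alpha F_j\ll X^{|\alpha|}\int_{U_x}\Lambda_j^{-A}dt$ for all $\alpha$ and $A$.
\item[(b)] For each unit cube $B$ and each $j$ there are a number $\lambda_j\ge1$ and a $1$-inert map $t_j:B\to U$, independent of $w$, such that for $\sigma\in B$, $t\in U$ and all $\alpha$,
\[
\Lambda_j(t_j(\sigma),\sigma)\ll\lambda_j\ll\Lambda_j(t,\sigma),\qquad\partial^\alpha(\psi_j-c_j)\ll X\lambda_j,
\]
where $\psi_j=\phi(t_j,\kappa)$.
\end{enumerate}
In the situation of part (3) of the Main Theorem, $J$ and the number of cells are $O(1)$.
\end{lemma}

The terms in (a) may cancel each other. The last lemma says that this stops once we merge the terms whose phases have nearly the same gradient.

\begin{lemma}\label{lem:groups}
Let $F=\sum_{j\le J}e^{ic_j}F_j$ on $\R^l$, where $J\ll Y^\eta$, the $F_j$ are $X$-inert, the $c_j/Y$ are real and $1$-inert, and the $c_j-c_k$ are steady. Let $B$ be a unit cube and $S=\sup_{2B}|F|$. The indices can be partitioned into groups $G$ so that, for $j\in G$, the function $F_{G,j}=\sum_{k\in G}e^{i(c_k-c_j)}F_k$ satisfies
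\[
\partial^\alpha F_{G,j}\ll(XY^{6\eta})^{|\alpha|}(Y^\eta S+Y^{-A})\qquad\text{on }B,
\]
for all $\alpha$ and $A$.
\end{lemma}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma \ref{lem:decomp} with $\eta=\vep/6$, and put $W_j=e^{i(c_j-\psi_j)}F_j$. Then
\[
\partial^\alpha W_j\ll(X\lambda_j)^{|\alpha|}\int_{U_x}\Lambda_j^{-2A-|\alpha|}dt.
\]
By (b), each of $\lambda_j$, $\Omega(t_j,x)$ and $\Omega(t,x)+|\phi(t,x)-\psi_j|/X$ is $O(\Lambda_j(t,\sigma))$. This proves (1).

In (2) we may assume $S\ge Y^{-A}$, since otherwise we take every $W_j^*$ to be $0$. Apply Lemma \ref{lem:groups}, and in each group $G$ choose $j$ with $\lambda_j$ minimal. If $\lambda_j>Y^\eta$, then every $F_k$ with $k\in G$ is $O(Y^{-A-\eta})$ on $B$, and we put the group into the error term. Otherwise $e^{i(c_j-\psi_j)}$ is $XY^\eta$-inert and $\Omega(t_j,x)\ll Y^\eta$, and we set
\[
W_j^*=(Y^\vep S)^{-1}e^{i(c_j-\psi_j)}F_{G,j}.
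\]
All other $W_k^*$ are set to $0$. This proves (2), and (3) is the last assertion of Lemma \ref{lem:decomp}.
\end{proof}

For Lemma \ref{lem:charts} we quote two facts. The first is that a subanalytic function of one variable $\lambda$ is either eventually zero or asymptotic to $c\lambda^q$ as $\lambda\to\infty$, with $c\ne0$ and $q$ rational \cite{vdD}. The second is the preparation theorem \cite{Pa}, \cite{LR}, in the form given in \cite[Theorem 2.4]{CM}.

\begin{thm}[Preparation]\label{thm:prep}
Given finitely many subanalytic functions of $(y,z)\in\R^{e}\times\R$, there is a finite partition of $\R^{e}\times\R$ into cylinders over subanalytic bases in $\R^{e}$, each of the form $z=\xi(y)$ or $\xi_-(y)<z<\xi_+(y)$, with the following property. On a cylinder of the second kind there is a function $\theta(y)$, with $z\ne\theta(y)$ throughout, such that each given function can be written as
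\begin{equation}\label{eq:prep}
a_0(y)|z-\theta(y)|^{q_0}\,\Upsilon\big(a_1(y)|z-\theta(y)|^{q_1},\dots,a_N(y)|z-\theta(y)|^{q_N}\big).
\end{equation}
Here $\xi,\xi_\pm,\theta,a_i$ are subanalytic (or $\xi_\pm=\pm\infty$), the $q_i$ are rational, the argument of $\Upsilon$ has bounded image, and $\Upsilon$ is analytic and nonvanishing near the closure of that image.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
We use induction on $d$, the case $d=0$ being trivial. Write $z$ for the last coordinate, and $f_k=F(p_k,\cdot)$. Apply Theorem \ref{thm:prep} to $F$ and $\partial F/\partial z$, with $y=(p,z_1,\dots,z_{d-1})$. Extend the resulting functions of $y$ by zero outside their bases, and specialize $p$ to $p_1,\dots,p_K$. Let $\cW$ be the list of all the finite $\xi,\xi_\pm,\theta$ so obtained, together with the two endpoints of the last side of $\Pi$. It has $O(K)$ members. Let $\cL$ consist of
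\begin{itemize}
\item the differences of members of $\cW$;
\item the specialized functions $a_i$ and indicator functions of bases;
\item the value and the two one-sided limits of each $f_k$ at $z=c$, for each $c\in\cW$.
\end{itemize}
These are $O(K^2)$ functions from a family on $\R^{d-1}$ that depends only on $\cG$. The inductive hypothesis gives $O(K^{2^d-2})$ cells on which all of them are tame and steady.

Over such a cell the members of $\cW$ are smooth in the chart, and any two are either identical or strictly ordered. Take as walls the distinct members that lie between the two endpoints, inclusive. This produces $O(K^{2^d-1})$ cells. For every $c\in\cW$, the function $z-c$ is tame on each of them. On a graph it is a member of $\cL$. On the band between $a$ and $b$,
\[
z-c=\frac{a-c}{1+e^s}+\frac{e^s(b-c)}{1+e^s},
\]
and the two terms are tame and do not have opposite signs. This proves (b).

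On a graph, $f_k$ agrees with a member of $\cL$, so (a) holds there. Now consider a band, and write $f=f_k$ and $f'=\partial f/\partial z$. The indicators of the bases and the signs of all $z-c$ are constant on the band. Hence, for $p=p_k$, the band lies in one cylinder, necessarily of the second kind. By \eqref{eq:prep}, $f$ and $f'$ are tame. By \eqref{eq:band}, so is $\partial_sf$, and $|\partial_sf|\asymp\rho|f'|$, where $\rho=\min(z-a,b-z)$.

It remains to show that $f$ is steady. We claim that at each point of the band,
\begin{equation}\label{eq:koebe}
\min\Big(\int_a^z|f'|,\ \int_z^b|f'|\Big)\ll\rho|f'(z)|.
\end{equation}
The preparation of $f'$ gives $|f'|\asymp|a_0||z-\theta|^q$ with $\theta\notin(a,b)$, and we may assume $a_0\ne0$. If $\rho\le|z-\theta|/2$, we integrate to the nearer wall. Otherwise it suffices to obtain the bound $|a_0||z-\theta|^{q+1}$. For this we integrate towards $\theta$ if $q>-1$, and away from $\theta$ if $q<-1$.

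If $q=-1$, either direction works, because the ratio $|z''-\theta|/|z'-\theta|$ is bounded over all pairs $(y,z'),(y,z'')$ in the cylinder with $a_0(y)\ne0$. Indeed, if it were unbounded, it would take every value $\lambda>1$. The supremum of $|F(y,z'')-F(y,z')|/|a_0(y)|$ over pairs with ratio $\lambda$ would then be a subanalytic function of size $\asymp\log\lambda$, which is impossible. This proves \eqref{eq:koebe}.

Suppose that at a given point the first integral in \eqref{eq:koebe} is the smaller; the other case is symmetric. By \eqref{eq:harnack}, $\int_{-\infty}^s|\partial_sf|$ converges over the whole base, with a locally uniform majorant. So the one-sided limit $f_a$ of $f$ at $a$ is finite there, and $f=f_a+\int_{-\infty}^s\partial_sf$. Since $\partial_sf$ is tame, every derivative of this integral is $\ll|\partial_sf|+\int_{-\infty}^s|\partial_sf|$. At the given point this is $O(|\partial_sf|)$, by \eqref{eq:koebe}. As $f_a\in\cL$ is steady, for $\alpha\ne0$ we get
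\[
\partial^\alpha f\ll|\nabla f_a|+|\partial_sf|\ll|\nabla f|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
\emph{Step 1: the cells.} Fix an integer $D\ge r$ with $\eta D\ge(n+m)2^{n+m+1}$, and put $h=Y^{-1/D}$. Partition $U\times V$ into $O(h^{-n-m})$ boxes $Q$ of diameter $O(h)$. Let $P_Q$ be the Taylor polynomial of $\phi$ of degree $D-1$ at a point $z_Q\in Q$. On $Q$ write $P=P_Q$ and $R=\phi-P_Q$. As $Y=h^{-D}$, Taylor's theorem gives $\partial^\gamma R\ll h^{-|\gamma|}$ on $Q$ for every $\gamma$. In the situation of part (3) we take instead $h=1$, one box $Q$, and $P=\phi$.

Choose $M\asymp Y$ with $|P|<M$. Apply Lemma \ref{lem:charts} to $V\times[-M,M]\times U$, with coordinates in the order $(x,u,t)$, and to the following functions, for all $Q$:
\[
1_Q,\qquad u-P_Q,\qquad\partial_t^\beta P_Q\ \ (1\le|\beta|<r),\qquad\text{the coordinates of }(t,x)-z_Q.
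\]
They lie in a fixed family. The number of cells is $O(Y^\eta)$ by the choice of $D$, and is $O(1)$ in the situation of part (3).

Fix a cell of the underlying decomposition of $V$, with chart $x=\kappa(\sigma)$. Let $-M=c_1<\dots<c_J=M$ be the walls for $u$ above it. By Lemma \ref{lem:charts}(b), $\kappa$ and the $c_j/Y$ are $1$-inert, and the $c_j-c_k$ are tame and steady.

Tame functions have constant sign, so the set $u=P(t,x)$ is a union of cells, each lying over a single $Q$. Call those above our fixed cell \emph{sheets}. A sheet has chart variables $(\sigma,\tau)$, and from now on $\partial^\alpha$ denotes a derivative in these variables. The coordinates of $(t,x)-z_Q$ are tame and $O(h)$, so all their derivatives are $O(h)$. By the chain rule, on every sheet
\begin{equation}\label{eq:sheet}
\partial^\alpha(\partial_t^\beta R)\ll h^{-|\beta|},\qquad
\partial^\alpha(\partial_t^\beta\phi)\ll Y,\qquad
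\partial^\alpha(\partial_t^\beta w)\ll X^{|\alpha|+|\beta|}.
\end{equation}

For fixed $\sigma$, the images of the maps $\tau\mapsto t(\sigma,\tau)$ partition $U$. Each of these maps is an injective immersion, because $\tau\mapsto(u,t)$ is one and $u=P_Q(t,x)$. Hence $\tau$ has at most $n$ components, and only the sheets with exactly $n$ contribute to an integral over $t$.

On such a sheet $\Jac=|\det\partial t/\partial\tau|$ is tame. To see this, let $\varpi>0$ be the product of the $n$ tame factors \eqref{eq:band} belonging to the components of $\tau$. If $u$ lies on a wall, every $t_i$ ranges over a band, and $\Jac=\varpi$ by triangularity. If $u$ ranges over a band, exactly one $t_i$ lies on a wall. Then $\varpi$ is the Jacobian of $u$ and the remaining coordinates of $t$, so $\varpi=|\partial_{t_i}P|\Jac$. Since $\partial_{t_i}P$ is tame, so is $\Jac$.

\emph{Step 2: a partition according to the value of the phase.} Fix a smooth function $\Theta$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Put $L_j=c_{j+1}-c_j$ for $1\le j<J$, $L_0=L_J=\infty$, and
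\[
\chi_j(v,\sigma)=\Theta(1+v/L_{j-1})-\Theta(v/L_j).
\]
The sum $\sum_j\chi_j(u-c_j,\sigma)$ telescopes to $1$, and $\chi_j$ is supported where $v\in T_j=[-\frac23L_{j-1},\frac23L_j]$. As the finite $L_j$ are tame, $\partial_\sigma^\alpha\partial_v^k\chi_j\ll|v|^{-k}$.

Let $\mathcal S$ be the space of Schwartz functions on $\R$ with frequencies in $[-\frac12,\frac12]$, where $e^{iv}$ has frequency $1$. For $\zeta\in\mathcal S$ put $g_{j,\zeta}(v,\sigma)=\int\chi_j(v-y,\sigma)\zeta(y)\,dy$. For fixed $\zeta$ and every $N$,
\begin{equation}\label{eq:g}
\partial_\sigma^\alpha\partial_v^kg_{j,\zeta}\ll(1+|v|)^{-k}(1+\dist(v,T_j))^{-N}.
\end{equation}
Indeed, only $|y|\ge\dist(v,T_j)$ contributes, and $\dist(v,T_j)\le|v|$. For $|v|\le1$, put the $v$-derivatives on $\zeta$. For $|v|>1$, split $\zeta$ smoothly into pieces supported in $|y|\le|v|/2$ and $|y|\ge|v|/4$. For the first piece put the derivatives on $\chi_j$. For the second put them on the kernel, which gives $O(|v|^{-N-k})$.

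Write $G_{j,\zeta}=e^{iv}g_{j,\zeta}$. By Fourier inversion there is $\zeta^\flat\in\mathcal S$ with $(\zeta^\flat)'+i\zeta^\flat=\zeta$, and then
\begin{equation}\label{eq:primitive}
\partial_vG_{j,\zeta^\flat}=G_{j,\zeta}.
\end{equation}
Fix $\zeta_0\in\mathcal S$ of integral $1$, and define
\[
F_j(\sigma)=\int w(t,x)\,G_{j,\zeta_0}(\phi(t,x)-c_j,\sigma)\,dt.
\]
Since $\sum_jg_{j,\zeta_0}(u-c_j,\sigma)=1$, we have $I\circ\kappa=\sum_je^{ic_j}F_j$.

\emph{Step 3: integration by parts in $t$.} For a positive function $\mu$ on $U\times V$, let $\cA(\mu)$ be the class of smooth functions $b$ on $U\times V$ such that, on every sheet,
\[
\partial^\alpha(\partial_t^\beta b)\ll X^{|\alpha|}H^{|\beta|}\mu\qquad\text{for all }\alpha,\beta.
\]
We have $\cA(\mu)\cA(\mu')\subset\cA(\mu\mu')$ and $\partial_{t_i}\cA(\mu)\subset\cA(H\mu)$. If $b\in\cA(\mu)$ is positive and $b\asymp\mu$, the chain rule gives $b^q\in\cA(\mu^q)$ for fixed real $q$.

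By \eqref{eq:sheet}, $w\in\cA(1)$. For $1\le|\beta|<r$, the tameness of $\partial_t^\beta P$ and \eqref{eq:sheet} give
\[
\partial^\alpha(\partial_t^\beta\phi)\ll|\partial_t^\beta P|+h^{-|\beta|}\ll|\partial_t^\beta\phi|+H^{|\beta|},
\]
because $h^{-1}\le Y^{1/r}\le H$. For $|\beta|\ge r$ the left side is $\ll Y\le H^{|\beta|}$. Hence $\partial_{t_i}\phi\in\cA(H\Omega)$, and $\partial_t^\beta\phi\in\cA(H^{|\beta|})$ for $|\beta|\ge2$. With $\nu=2\cdot r!$, set
\[
\widetilde H=\Big(X^{\nu}+Y^{\nu/r}+\sum_{2\le|\beta|<r}(\partial_t^\beta\phi)^{\nu/|\beta|}\Big)^{1/\nu},\qquad E=\widetilde H^2+|\nabla_t\phi|^2.
\]
Then $\widetilde H\asymp H$, $\widetilde H\in\cA(H)$, and $1/E\in\cA(H^{-2}\Omega^{-2})$.

Let $b\in\cA(\mu)$ be a smooth linear combination of $t$-derivatives of $w$. By \eqref{eq:primitive},
\[
\int b\,G_{j,\zeta}\,dt=\int\frac{\widetilde H^2b}{E}\,G_{j,\zeta}\,dt-\int\dv_t\Big(\frac{b\nabla_t\phi}{E}\Big)G_{j,\zeta^\flat}\,dt,
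\]
where each $G$ is evaluated at $(\phi-c_j,\sigma)$. Both new amplitudes are of the same form as $b$, and lie in $\cA(\mu/\Omega)$. Therefore, for any $N$, $F_j$ is a sum of $2^N$ integrals $\int b\,G_{j,\zeta}\,dt$ with $b\in\cA(\Omega^{-N})$, $\supp b\subset\supp w$, and $\zeta$ in a fixed finite subset of $\mathcal S$.

\emph{Step 4: integration by parts in $u$.} On a sheet put $v=u-c_j$. This function is tame, and $\phi-c_j=v+R$. A sheet with $\tau\in\R^n$ contributes to one of the integrals above the amount
\[
\int_{\R^n}f(\sigma,\tau)e^{iv}d\tau,\qquad f=\Jac\cdot\, b\,e^{iR}g_{j,\zeta}(v+R,\sigma).
\]
All derivatives of $v+R$ are $\ll1+|v|\asymp1+|v+R|$. So \eqref{eq:g} and the chain rule give
\begin{equation}\label{eq:f}
\partial^\alpha f\ll X^{|\alpha|}\Jac\cdot\,\Omega^{-N}(1+\dist(v,T_j))^{-N}.
\end{equation}

Let $\rho=\min_k|u-c_k|$. We may insert a further factor $(1+\rho/X)^{-N}$ in \eqref{eq:f}, by changing $f$ without changing the integral. If $u$ lies on a wall, then $\rho=0$ and there is nothing to do. Otherwise $u$ has the chart variable $\tau_1$, and $\dot u=\partial u/\partial\tau_1$ is tame and $\asymp\rho$, by \eqref{eq:band}. Since $(X+\partial_{\tau_1})e^{iv}=(X+i\dot u)e^{iv}$, we may replace $f$ by
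\[
(X-\partial_{\tau_1})\frac{f}{X+i\dot u}.
\]
This gains a factor $X/(X+\rho)$ in all the bounds \eqref{eq:f}, and we do it $N$ times. There are no boundary terms: every function involved is bounded by a multiple of $\Jac$, and $\int\Jac\,d\tau$ is at most the volume of $U$.

If $v'\in T_j$, then $|v'|\le2\min_k|c_j+v'-c_k|$. It follows that $|v|\le2\rho+3\dist(v,T_j)$. The new $f$ therefore satisfies
\[
\partial^\alpha f\ll X^{|\alpha|}\Jac\cdot\,\Omega^{-N}(1+|v|/X)^{-N}\ll X^{|\alpha|}\Jac\cdot\,\Lambda_j^{-N}.
\]
Also $\partial^\alpha e^{iv}\ll(1+|v|)^{|\alpha|}\ll(X\Lambda_j)^{|\alpha|}$. We may differentiate in $\sigma$ under the integral sign, by \eqref{eq:harnack} applied to $\Jac$. Now return to the variable $t$ and add over the sheets, whose images are disjoint. This gives $\partial^\alpha F_j\ll X^{|\alpha|}\int_{U_x}\Lambda_j^{|\alpha|-N}dt$, which proves (a).

\emph{Step 5: the points $t_j$.} On every sheet, of any dimension, the bound for $R$ in \eqref{eq:sheet} shows that
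\[
H\asymp H_P:=X+Y^{1/r}+\sum_{2\le|\beta|<r}|\partial_t^\beta P|^{1/|\beta|},\qquad
\Lambda_j\asymp1+\frac{|\nabla_tP|}{H_P}+\frac{|v|}X.
\]
The last expression is tame. So for fixed $\tau$, the value $\Lambda_j(t(\sigma,\tau),\sigma)$ changes by a bounded factor as $\sigma$ ranges over $B$.

Let $\sigma_0$ be the center of $B$, and let $\lambda_j=\min_{t\in U}\Lambda_j(t,\sigma_0)$. Every pair $(t,\sigma)$ lies on a sheet, so $\Lambda_j(t,\sigma)\gg\lambda_j$ on $U\times B$. The minimum is attained at a point $t(\sigma_0,\tau^*)$ of some sheet. Put $t_j(\sigma)=t(\sigma,\tau^*)$. This map is $1$-inert, and $\Lambda_j(t_j(\sigma),\sigma)\ll\lambda_j$ on $B$. Finally, $\psi_j-c_j$ is the value of $v+R$ at $(\sigma,\tau^*)$, so all its derivatives are $\ll1+|v|\ll X\lambda_j$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
Put $\Delta=XY^{4\eta}$. If $l=0$ or $X\ge Y$, we use a single group. Otherwise join $j$ and $k$ when $|\nabla(c_j-c_k)|\le\Delta$ at the center of $B$, and let the groups be the connected components. By steadiness, $|\nabla(c_j-c_k)|$ varies by a bounded factor on $2B$. So it is $O(J\Delta)$ there for indices in the same group, and $\gg\Delta$ for indices in different groups. By steadiness again, $F_{G,j}/J$ is $XY^{5\eta}$-inert on $B$.

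We claim that
\begin{equation}\label{eq:sup}
F_{G,j}(\sigma)\ll JS+Y^{-A}\qquad(\sigma\in B).
\end{equation}
This is trivial for a single group, so assume $l\ge1$ and $X<Y$. Fix $\sigma$. After subtracting $c_j$ from every phase we may assume $c_j=0$. Put $\xi_k=\nabla c_k(\sigma)$. Then $\xi_k\ll J\Delta$ for $k\in G$, and there is a constant $\gamma>0$ with $|\xi_k-\xi_{k'}|\ge4\gamma\Delta$ for $k\in G$, $k'\notin G$.

Let $\mu$ be the indicator function of the $2\gamma\Delta$-neighborhood of $\{\xi_k:k\in G\}$, convolved with a standard bump function of mass $1$ and radius $\gamma\Delta$. Write $\mu(\xi)=\int\mathcal K(s)e^{i\xi\cdot s}ds$. The transform of the indicator is $O(J\Delta^l)$, and that of the bump function has $L^1$ norm $O(\Delta^{-l})$. Hence $\|\mathcal K\|_1\ll J$. Within distance $\gamma\Delta$ of $\xi_k$, the function $\mu$ equals $1$ if $k\in G$ and $0$ otherwise. It is also supported in $|\xi|\ll J\Delta$. So for every $k$ it is constant on a ball about $\xi_k$ of radius
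\[
\rho_k\asymp(\Delta+|\xi_k|)/J\ll Y^{1+4\eta}.
\]

Fix a smooth function $\omega$ supported in $|s|\le\frac12$ with $\omega(0)=1$, and put
\[
b_k(s)=\omega(Y^{2\eta}s)\,F_k(\sigma+s)\,e^{i(c_k(\sigma+s)-\xi_k\cdot s)}=\int\widehat b_k(\xi)e^{i\xi\cdot s}d\xi.
\]
As $c_k$ is steady, on the support of $b_k$ the exponent has first derivatives $O(Y^{-2\eta}|\xi_k|)$ and higher derivatives $O(|\xi_k|)$. Since $|\xi_k|^{1/2}\le Y^{2\eta}+Y^{-2\eta}|\xi_k|$, the function $b_k$ is $Z_k$-inert, where
\[
Z_k=X+Y^{2\eta}+Y^{-2\eta}|\xi_k|\ll Y^{-2\eta}(\Delta+|\xi_k|)\ll Y^{-\eta}\rho_k.
\]
Thus $\widehat b_k(\xi)\ll(Z_k/|\xi|)^N$ for all $N$, and $\int_{|\xi|\ge\rho_k}|\widehat b_k|\ll\rho_k^lY^{-\eta N}\ll Y^{-A-\eta}$ for large $N$. It follows that
\[
\int\mathcal K(s)e^{i\xi_k\cdot s}b_k(s)\,ds=\int\mu(\xi_k+\xi)\widehat b_k(\xi)\,d\xi=\mu(\xi_k)b_k(0)+O(Y^{-A-\eta}).
\]
Summing over all $k$ gives
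\[
\int\mathcal K(s)\,\omega(Y^{2\eta}s)F(\sigma+s)\,ds=F_{G,j}(\sigma)+O(Y^{-A}).
\]
The left side is $O(JS)$, which proves \eqref{eq:sup}.

Finally, on a cube of side $\ell$ and for $N>|\alpha|$, Taylor's theorem and the equivalence of norms on polynomials of degree less than $N$ give
\[
\ell^{|\alpha|}\sup|\partial^\alpha f|\ll\sup|f|+\ell^N\max_{|\beta|=N}\sup|\partial^\beta f|.
\]
Apply this to $f=F_{G,j}$ on the subcubes of $B$ of side $\ell=(XY^{6\eta})^{-1}$. The first term on the right is bounded by \eqref{eq:sup}, and the second is $O(JY^{-\eta N})$. Taking $N$ large completes the proof.
\end{proof}

\end{document}
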